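\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\B}{B}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cw}{\curlywedge}

\begin{document}
\title[Unramified Brauer groups]{Unramified Brauer groups of the groups of order $p^7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
\noindent
For every odd prime $p$ we determine the unramified Brauer group of every group of order dividing $p^7$. It is elementary abelian of rank at most $2$, and its vanishing is decided by a condition on centralizers in maximal subgroups. For $p>3$ this criterion fails in order $p^8$.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
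Noether's problem asks whether the invariant field $\mathbb{C}(V)^G$ of a faithful complex representation $V$ of a finite group $G$ is rational. Saltman \cite{Sal84} gave the first negative answers by showing that the unramified Brauer group of this field can be non-trivial, which excludes even stable rationality. Bogomolov \cite{Bog88} identified this obstruction with the group $\B_0(G)$ of those classes in $\HH^2(G,\mathbb{Q}/\ZZ)$ that vanish on all abelian subgroups. It is now called the {\it Bogomolov multiplier} of $G$.

For odd $p$, the smallest $p$-groups with $\B_0(G)\ne0$ have order $p^5$. In terms of the isoclinism families of James \cite{Jam80}, they are described as follows.

\begin{theorem}[Moravec \cite{Mor12b}; Hoshi, Kang, Kunyavski\u\i\ \cite{HKK13}]
Let $p$ be odd and $|G|=p^5$. Then $\B_0(G)\ne0$ exactly when $G$ lies in $\Phi_{10}$.
\end{theorem}

Chen and Ma \cite{CM} extended this to order $p^6$. In order $p^7$ there are $3p^5+O(p^4)$ groups \cite{OV05}, and the results known to us concern special cases. Jezernik and Moravec treated $p=2$ with the aid of a computer \cite{JM14}. Araghi Rostami, Parvizi and Niroomand \cite{APN} treated groups of exponent $p$. Examples of class $2$ appear in \cite{Bog88,JM15}, and Fern\'andez-Alcober and Jezernik \cite{FJ} decided when a $p$-group of maximal class has trivial Bogomolov multiplier.

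We settle order $p^7$ for all odd primes. The answer has a uniform version and an explicit one. For a maximal subgroup $A$ of a finite $p$-group $G$ put
$$Z_A=\{a\in A\mid [a,G]\le A'\},\qquad E_A=\langle A',\,C_A(g)\mid g\in G\setminus A\rangle .$$
These are normal subgroups of $G$, and $E_A\le Z_A$.

\begin{theorem}\label{t:crit}
Let $p$ be odd and let $|G|$ divide $p^7$. Then $\B_0(G)\ne0$ if and only if $E_A\ne Z_A$ for some maximal subgroup $A$ of $G$. For every $p>3$ there is a group of order $p^8$ for which this equivalence is false.
\end{theorem}

Write $G_i=\gamma_i(G)$. The {\it type} of a $p$-group $G$ of class $n$ is the sequence $(d_2,\ldots,d_n)$, where $|G_i:G_{i+1}|=p^{d_i}$. Define $L$ and $D$ by
$$L/G_3=Z(G/G_3),\qquad D/G_4=Z(G/G_4).$$
Suppose that $|G:G'|\le p^3$. If $d_2=2$, let $M$ be the unique maximal subgroup with $M'\le G_3$. If $d_2=d_3=1$, let $M$ be the maximal subgroup $C_G(G_2/G_4)$.

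\begin{theorem}\label{t:list}
Let $p$ be odd and let $|G|$ divide $p^7$. Then $\B_0(G)\cong(\ZZ/p)^r$ with $r\le2$, and $r$ is determined as follows.

{\rm(a)} If $|G:G'|\le p^3$, then $r=0$ except as stated in the table.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{2.7cm}|p{8.9cm}}
Type & Value of $r$\\ \hline
$(2,1)$ & $r=1$ if $[G_2,M]\ne M'$.\\ \hline
$(2,2)$ & $r$ is the number of the following conditions that hold:\newline
$(\alpha)$ $[G_2,M]\ne M'$;\newline
$(\beta)$ $[G_2,M]$ has order $p$ and equals $[C_{G_2}(M),G]$.\\ \hline
$(2,1,1)$ & $r=1$ if at least one of the following holds:\newline
(i) $M'=G_4$ and $[Z_2(G)\cap G_2,M]=1$;\newline
(ii) $M'=G_3$ and $[G_2,M]\le G_4$;\newline
(iii) $M'=G_3$, $Z(G)\not\le G_3$, and $C_G(G_2)$ is a maximal subgroup of $M$.\\ \hline
$(1,2)$, $(1,2,1)$ & $p^r=|G:\langle C_G(t)\mid t\in L\setminus G_3\rangle|$ if $|G:G'|=p^3$.\\ \hline
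$(1,2,2)$ & $r=1$ if $C_G(t)=G_2$ for all $t\in G_3\setminus G_4$.\\ \hline
$(1,1,1)$,\newline $(1,1,1,1)$,\newline $(1,1,1,2)$ & $r=1$ if $M'\le G_4$ and $[D,M]\ne M'$.\\ \hline
$(1,1,1,1,1)$ & $r=2$ if $M'=G_4$, $[G_4,M]\ne1$ and $G''\ne1$;\newline
$r=1$ in all other cases with $M'\ne1$.
\end{tabular}
\end{center}

{\rm(b)} If $|G:G'|\ge p^4$ and $Z(G)\le G'$, then $r=0$ unless $Z(G)=G'$ has order $p^3$ and $G/G'\cong(\ZZ/p)^4$. In that case consider the abelian subgroups of index $p^2$ that contain $Z(G)$. If there is exactly one, then $r=2$. If there are exactly $p+1$ and they lie in a common maximal subgroup, then $r=1$. Otherwise $r=0$.
\end{theorem}

This covers all groups of order dividing $p^7$. Indeed, every finite $p$-group is isoclinic to a $p$-group $G$ of no larger order with $Z(G)\le G'$ \cite{Hal40}, and isoclinic groups have isomorphic Bogomolov multipliers \cite{Mor14}.

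The proofs use neither a list of groups nor a computer. The main step is Proposition \ref{p:max}, valid in any order, which shows that $Z_A/E_A$ is isomorphic to a quotient of $\B_0(G)$, and to $\B_0(G)$ itself if $\B_0(A)=0$. Proposition \ref{p:small} supplies many subgroups $A$ with $\B_0(A)=0$, and most of the remaining work is linear algebra in dimension at most four. Our description is structural, and we do not count the isomorphism types that satisfy it.

\subsection*{Notations}
We put $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and longer commutators are left-normed. Elementary abelian sections are regarded as vector spaces over $\FF_p$, and an element and its image in such a section often share a name. A {\it line} or {\it plane} in a vector space is a subspace of dimension $1$ or $2$. Throughout, $p$ is odd and $G$ is a finite $p$-group.

\section{CP covers and maximal subgroups}

\noindent
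Let $G\cw G$ be the quotient of the nonabelian exterior square $G\wedge G$ by the subgroup generated by all $x\wedge y$ with $[x,y]=1$. By \cite{Mor12a}, $\B_0(G)$ is isomorphic to the kernel of the commutator map $G\cw G\to G'$.

A central extension $X$ of $G$ is a {\it CP extension} if commuting elements of $G$ have commuting lifts. Taking commutators of lifts then defines an epimorphism $G\cw G\to X'$. If this is an isomorphism and the kernel of $X\to G$ lies in $X'$, then $X$ is a {\it CP cover}. CP covers exist and have trivial Bogomolov multiplier \cite[Section 4]{JM18}.

From now on we fix a CP cover
$$1\to B\to H\to G\to1,\qquad B\cong \B_0(G).$$
We write $H_i=\gamma_i(H)$, denote by $\tilde S$ the preimage in $H$ of a subgroup $S\le G$, and identify $x\cw y$ with the commutator in $H$ of lifts of $x$ and $y$. The preimage of $Z(G)$ is $Z(H)$, so $H$ and $G$ have the same class. Since $\tilde S$ is a CP extension of $S$, we have $B\cap\tilde S'=1$ whenever $\B_0(S)=0$.

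\begin{lemma}\label{l:pull}
Let $X$ be a central extension of a quotient $\bar G$ of $G$. Suppose that the images of any two commuting elements of $G$ have commuting lifts in $X$. Then there is an epimorphism $\psi:H'\to X'$ sending $x\cw y$ to the commutator of lifts of $\bar x$ and $\bar y$. It maps $B$ into the kernel of $X\to\bar G$, and $H_i$ into $\gamma_i(X)$ for $i\ge2$.
\end{lemma}

\begin{proof}
The pullback $X\times_{\bar G}G$ is a CP extension of $G$, and this gives $\psi$. The other assertions hold because $h$ and $\psi(h)$ have the same image in $\bar G$.
\end{proof}

\begin{lemma}\label{l:last}
If $G$ has class $n\ge2$ and $|G_n|=p$, then $|H_n|=p$.
\end{lemma}

\begin{proof}
The map $\cw:G_{n-1}\times G\to H_n$ is bimultiplicative, and its values generate $H_n$. Choose $a\in G_{n-1}$ and $g\in G$ with $[a,g]\ne1$. Then $G_{n-1}=\langle a\rangle C_{G_{n-1}}(g)$ and $G=\langle g\rangle C_G(a)$. Let $a'\in C_{G_{n-1}}(g)$ and $g'\in C_G(a)$, say with $[a',g']=[a,g]^k$. Then $aa'$ commutes with $g^{-k}g'$, whence $a'\cw g'=(a\cw g)^k$. Thus $a\cw g$ generates $H_n$, and $(a\cw g)^p=a^p\cw g=1$.
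\end{proof}

Call $s\in G$ {\it $j$-uniform} if $[G_k,s]G_{k+2}=G_{k+1}$ for all $k\ge j$.

\begin{lemma}\label{l:unif}
If $s$ is $j$-uniform and $[a,s]\in G_{j+1}$, then some element of $aG_j$ commutes with $s$. Consequently $a\cw s\in H_{j+1}$.
\end{lemma}

\begin{proof}
For $k\ge j$, the map $g\mapsto[g,s]$ induces an epimorphism $G_k\to G_{k+1}/G_{k+2}$. So if $[a,s]\in G_{k+1}$, then $[ag,s]=[a,s]^g[g,s]\in G_{k+2}$ for some $g\in G_k$. Iterating, we find $g\in G_j$ with $[ag,s]=1$. Expanding $ag\cw s=1$ gives the last claim.
\end{proof}

The next result contains the case of index $p$ of Bogomolov's vanishing theorem for abelian-by-cyclic groups \cite[Lemma 4.9]{Bog88}. The idea of detecting $\B_0(G)$ in a quotient where abelian subgroups become cyclic is also used in \cite[Lemma 2.1]{HKK13}.

\begin{proposition}\label{p:max}
For every maximal subgroup $A$ of $G$ we have
$$B/(B\cap\tilde A')\cong Z_A/E_A.$$
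In particular, $B\cong Z_A/E_A$ if $\B_0(A)=0$, and $B=1$ if $A$ is abelian.
\end{proposition}

\begin{proof}
Fix $t\in G\setminus A$. As $\tilde A/\tilde A'$ is an abelian maximal subgroup of $H/\tilde A'$, the map
$$\delta:A\to H'/\tilde A',\qquad a\mapsto(a\cw t)\tilde A',$$
is an epimorphism. The preimage of $B\tilde A'/\tilde A'$ is $Z_A$, so we have to show that $\ker\delta=E_A$. If $a\in A$ commutes with an element outside $A$, then its lifts are central modulo $\tilde A'$. Hence $E_A\le\ker\delta$.

Put $\bar G=G/E_A$. Since $g^p\in C_A(g)$, all elements of $\bar G\setminus\bar A$ have order $p$. Therefore $\bar G=\bar A\rtimes\langle\bar t\rangle$, and $1+\bar t+\cdots+\bar t^{\,p-1}$ annihilates the abelian group $\bar A$. Thus $\bar A$ is a $\ZZ[\zeta]$-module, where the primitive $p$-th root of unity $\zeta$ acts as $\bar t$. Write $\bar A=F/R$ with $F$ a free $\ZZ[\zeta]$-module of finite rank. Then
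$$X=\bigl(F/(\zeta-1)R\bigr)\rtimes\langle\zeta\rangle$$
is a central extension of $\bar G$. Lifts to $X$ of elements of $\bar A$ commute. For $g\notin A$, the group $C_G(g)=\langle g\rangle C_A(g)$ has cyclic image in $\bar G$. So Lemma \ref{l:pull} applies.

The resulting map $\psi$ kills $\tilde A'$. It sends $a\cw t$ to $(\zeta-1)f+(\zeta-1)R$, where $\bar a=f+R$. As $\zeta-1$ is injective on $F$, this vanishes only if $a\in E_A$. Hence $\ker\delta=E_A$.

Finally, if $A$ is abelian, then $Z_A=C_A(t)\le E_A$.
\end{proof}

Recall that a $p$-group $X$ has {\it breadth} $b$ if its largest conjugacy class has size $p^b$. We need the following consequence of the classification of groups of breadth $1$ by Knoche \cite{Kno51}, and of breadth $2$ and $3$ by Parmeggiani and Stellmacher \cite{PS99}. That classification was applied to non-commutators in \cite{KY}.

\begin{lemma}[\cite{Kno51,PS99}]\label{l:breadth}
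Let $X$ be a finite $p$-group, $p$ odd, of breadth $b\le3$ with $|X'|>p^b$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $b=2$ and $|X:Z(X)|=p^3$.
\item[(b)] $b=3$ and $|X:Z(X)|=p^4$.
\item[(c)] $b=3$ and $|X/N:Z(X/N)|=p^3$ for some normal subgroup $N$ of order $p$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{p:small}
If $|G'|\le p^3$ and $\B_0(G)\ne0$, then $|G'|=p^3$ and $|G:Z(G)|=p^4$.
\end{proposition}

\begin{proof}
We first note that if $P$ is a $p$-group with $|P:Z(P)|\le p^3$, then every element of $P'\cap Z(P)$ is a commutator. This is clear if $P$ has an abelian subgroup of index at most $p$. Otherwise $P/Z(P)$ has order $p^3$ and exponent $p$. If it is abelian, the claim holds because every element of $\Lambda^2\FF_p^3$ is decomposable. If it is nonabelian and generated by $u$ and $v$, then $P'\cap Z(P)=\gamma_3(P)=\{[u,v,g]\mid g\in P\}$.

Factoring a maximal subgroup of $B$ out of $H$, we get a CP extension $X$ of $G$ with kernel $\langle z\rangle\le X'$ of order $p$. The element $z$ is not a commutator, so $|G:Z(G)|=|X:Z(X)|\ge p^4$. The groups $X$ and $G$ have the same breadth $b$, and $p^b\le|G'|<|X'|$. By Lemma \ref{l:breadth} we have $b=3$, so $|G'|=p^3$, and it remains to consider case (c).

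Let $Y/N=Z(X/N)$. Since $Y>Z(X)$, every element of $N$ is a commutator, and so $z\notin N$. By the first paragraph, there are $u,v\in X$ with $[u,v]\in zN$. If some $y\in Y$ did not commute with $v$, then the commutators $[uy^k,v]=[u,v][y,v]^k$ would exhaust $zN$, which is impossible. So $Y$ centralizes $v$, and likewise $u$. The same applies to every pair $(u,vy)$ with $y\in Y$, so $Y$ centralizes $\langle u,v,Y\rangle$.

As $[u,v]\notin N$, the group $\langle u,v,Y\rangle/Y$ is not cyclic. Hence $X=\langle g,u,v,Y\rangle$ for some $g$. Now $Z(X)=C_Y(g)$ has index at most $|N|=p$ in $Y$, and $|X:Z(X)|=p^4$.
\end{proof}

\section{Groups of order $p^7$}

\noindent
In this section $|G|$ divides $p^7$. We begin with groups having a large abelianization. The linear algebra in the next proof goes back to Bogomolov \cite{Bog88}.

\begin{proposition}\label{p:special}
If $|G:G'|\ge p^4$ and $Z(G)\le G'$, then $B\cong(\ZZ/p)^r$ with $r$ as in Theorem~\ref{t:list}\,{\rm(b)}.
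\end{proposition}

\begin{proof}
By Proposition \ref{p:small} we may assume that $Z(G)=G'$ has order $p^3$ and index $p^4$. The two largest invariants of the abelian central quotient $V=G/Z(G)$ are equal, and $V\cong(\ZZ/p^2)^2$ would give $|G'|\le p^2$. So $V\cong\FF_p^4$.

Let $K$ be the three-dimensional kernel of $\Lambda^2V\to G'$, and let $K_0$ be the span of its decomposable elements. As $H/Z(H)\cong V$, the group $H'$ is a quotient of $\Lambda^2V/K_0$. Let $X$ be the free group of class $2$ and exponent $p$ on a basis of $V$, factored by $K_0$. Lemma \ref{l:pull} applied to $X$ shows that $H'\cong\Lambda^2V/K_0$. Hence $B\cong K/K_0$.

The abelian subgroups in the statement correspond to the $\FF_p$-rational zeros of the Pl\"ucker quadratic form in the projective plane $\mathbb{P}(K)$. These form the whole plane, a smooth conic, two projective lines, one projective line, or one point. We get $r=0$ in the first three cases, and $r=1$ and $r=2$ in the last two. There are $p+1$ points exactly in the second and fourth cases. Two planes of $V$ lie in a common hyperplane if and only if the projective line joining them consists of decomposable elements. This separates the second case from the fourth.
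\end{proof}

In the rest of the classification we assume that $|G:G'|\le p^3$. By Proposition \ref{p:small} we may also assume that $|G'|\ge p^3$. The group $\Lambda^2(G/G')$ has exponent $p$, hence so do all non-trivial factors $G_i/G_{i+1}$ and $H_i/H_{i+1}$ with $i\ge2$. Its order is $p^3$ if $G/G'\cong\FF_p^3$, and $p$ otherwise. We shall repeatedly use the fact that a normal subgroup $N$ with $NG_{i+1}\ge G_i$ contains $G_i$.

\begin{proposition}
If $d_2=3$, then $B=1$.
\end{proposition}

\begin{proof}
Since $|H_2:H_3|\le p^3$, we have $B\le H_3$. As $|G_3|\le p$, we get $|H_3|=|G_3|$ by Lemma \ref{l:last}.
\end{proof}

Suppose next that $d_2=2$. Then $V=G/G_2\cong\FF_p^3$, and the kernel of the commutator map from $\Lambda^2V$ to $W=G_2/G_3$ is $\Lambda^2U$ for a unique plane $U=M/G_2$. Commutation with any element outside $M$ induces an isomorphism $U\to W$, so $Z(G)\le G_2$. Fix $x\notin M$. As $|M'|\le|G_3|\le p^2$, Propositions \ref{p:small} and \ref{p:max} give
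$$B\cong Z_M/E_M,\qquad Z_M=\{a\in G_2\mid[a,x]\in M'\}.$$
Call $w\in W$ {\it good} if it has a representative that commutes with an element outside $M$. If $G_3\le E_M$, then $E_M/G_3$ is the span of the good vectors.

\begin{proposition}
If $G$ has type $(2,1)$ or $(2,2)$, then $B\cong(\ZZ/p)^r$ with $r$ as in the table.
\end{proposition}

\begin{proof}
Here $G_3\le Z(G)\le E_M$, and commutation is a bilinear map $W\times V\to G_3$. Put $S=[G_2,M]$, so that $|M':S|\le p$. The map $f:W\to G_3/S$, $w\mapsto[w,x]S$, is onto, and $Z_M/G_3=f^{-1}(M'/S)$. A vector $w$ is good if and only if $[w,x]\in[w,U]$. Thus all good vectors lie in $\ker f$, and every $w\in\ker f$ with $[w,U]=S$ is good. Therefore $B$ is elementary abelian of rank $\dim(M'/S)+\varepsilon$, where $\varepsilon$ is the codimension in $\ker f$ of the span of the good vectors.

If $S=1$, then $\varepsilon=0$. If $S=G_3$ has order $p$, then all vectors outside a proper subspace of $W$ are good, and again $\varepsilon=0$.

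Suppose that $S=G_3$ has order $p^2$. By the Jacobi identity, the map $(u,u')\mapsto[u,x,u']$ on $U\times U$ is symmetric. It induces an epimorphism from the symmetric square $\mathrm{S}^2U$ onto $S$, whose kernel is a line $\langle q\rangle$. If $u\ne0$ does not divide $q$, then $w=[u,x]$ satisfies $[w,U]=S$. This gives at least $p-1\ge2$ good lines, so $\varepsilon=0$.

It remains to consider $|S|=p$ and $|G_3|=p^2$. Now $\ker f$ is a line $\langle w\rangle$, and $w$ fails to be good exactly when $[w,U]=1$ and $[w,x]\ne1$. Since $C_{G_2}(M)/G_3$ has dimension at most $1$, this is equivalent to $[C_{G_2}(M),G]=S$.
\end{proof}

\begin{proposition}
If $G$ has type $(2,1,1)$, then $|B|\le p$, with equality if and only if one of {\rm(i)--(iii)} holds.
\end{proposition}

\begin{proof}
The normal subgroup $M'$ is $1$, $G_4$ or $G_3$. In the first case $B=1$.

Let $M'=G_4$. Then $Z_M=Z_2(G)\cap G_2$ has index $p$ in $G_2$ and contains $G_3$. Commutation with $g\in G$ defines a linear form $\lambda_g:Z_M/G_4\to G_4$ on a plane, and $g\mapsto\lambda_g$ is a non-trivial homomorphism. The space $E_M/G_4$ is spanned by the kernels of the $\lambda_g$ with $g\notin M$. If $[Z_M,M]=1$, these kernels are one and the same line, so $|B|=p$. If $\lambda_m\ne0$ for some $m\in M$, then either $\lambda_x$ and $\lambda_{xm}$ are independent or $\lambda_{xm^k}=0$ for some $k$. In both cases $B=1$. This gives (i).

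Let $M'=G_3$, so that $Z_M=G_2$ and $G_3\le E_M$. The subgroup $P=C_G(G_3)$ is maximal, and the elements outside it are $3$-uniform. Put $Q=P/G_2$. For $w\in W$, let $w^\perp$ be its annihilator under the non-zero pairing $W\times V\to G_3/G_4$; it has dimension at least $2$. By Lemma \ref{l:unif}, $w$ is good unless $w^\perp$ is $U$ or $Q$. If $w^\perp=U$, then $w$ is not good.

If the pairing has rank $2$, distinct lines of $W$ have distinct annihilators. Then at least two lines are good and $B=1$. In this case (ii) and (iii) both fail.

Suppose that the rank is $1$, with left kernel $W_0$ and right kernel $R$. The line $W_0$ is good, so $|B|\le p$, with equality if and only if no $w\notin W_0$ is good. All such $w$ have $w^\perp=R$. Hence $|B|=p$ if $R=U$, which is condition (ii). Assume from now on that $R\ne U$.

If $R\ne Q$, then $B=1$, and we claim that (iii) fails. Indeed, under (iii) the normal subgroup $C_G(G_2)$ has index $p^2$, so $G_2$ is abelian. Then $[a,h,g]=[a,g,h]=1$ for $a\in G_2$, $h\in G$ and $gG_2\in R$, which gives $R=Q$.

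Finally let $R=Q$. Then $[G_2,P,G]=[G,G_2,P]=1$, so $G_2=[P,G]$ is abelian by the three subgroup lemma. We obtain a pairing $\delta:W\times Q\to G_4$. A vector $w\notin W_0$ fails to be good exactly when $\delta(w,\cdot)$ has kernel $U\cap Q$. Thus $|B|=p$ if and only if $\delta$ has right kernel $U\cap Q$ and left kernel $W_0$. The first condition says that $C_G(G_2)$ is a maximal subgroup of $M$, namely $M\cap P$. Given this, the second says that $P$ centralizes the preimage of $W_0$. By Lemma \ref{l:unif}, a generator of $W_0$ has a representative commuting with an element outside $P$. So the second condition is equivalent to $Z(G)\not\le G_3$, and we arrive at (iii).
\end{proof}

We turn to $d_2=1$. The group $V=G/L$ carries a non-degenerate alternating form over $\FF_p$, so it is a plane. Put $T=L/G_3$, fix $c\in G_2\setminus G_3$, and let $\tilde c\in H$ be a lift of $c$.

\begin{lemma}\label{l:mu}
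Let $d_2=1$.
\begin{enumerate}
\item[(a)] $\tilde L'\le H_4$, and $[\tilde L,H_i]\le H_{i+2}$ for $i\ge2$.
\item[(b)] $T$ is elementary abelian of order $p$ or $p^2$, and commutation induces epimorphisms
$$\nu:T\otimes V\to H_3B/H_4,\qquad\mu:T\otimes V\to G_3/G_4$$
with $\nu(\ker\mu)=BH_4/H_4$.
\item[(c)] The rule $uv\mapsto[\tilde c,u,v]$ defines an epimorphism $\mathrm{S}^2V\to H_4/H_5$. If $d_3=1$, then $|H_4:H_5|\le p$ and $[G_3,M]\le G_5$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $[\tilde L,H]\le H_3B$ and $|\tilde L:H_2|\le p$. So (a) follows from the three subgroup lemma by induction on $i$.

The centre of $H/[\tilde L,H]$ has index at most $p^2$, so $|H_2:[\tilde L,H]|\le p$. Therefore $[\tilde L,H]=H_3B$. This group is central modulo $H_4$, which together with (a) gives the assertions on $\nu$ and $\mu$. If $T$ were cyclic of order $p^2$, then $c$ would be a $p$-th power in $T$, and $G_3/G_4=\mu(c\otimes V)$ would be trivial. This proves (b).

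Since $H_2=\langle\tilde c\rangle H_3B$, the elements $[\tilde c,u,v]$ generate $H_4/H_5$, and $H_2'\le H_5$. They are therefore symmetric in $u$ and $v$, by the Jacobi identity. If $d_3=1$ and $u\in\tilde M$, then $[\tilde c,u]\in H_4B$, so $[\tilde c,u,v]\in H_5$ for all $v$. The rest of (c) follows by symmetry.
\end{proof}

By the lemma, $d_{i+1}\le2d_i$, and $d_3=1$ implies $d_4\le1$. So the possible types are
\begin{gather*}
(1,2),\quad(1,2,1),\quad(1,1,1),\quad(1,1,1,1),\\
(1,2,2),\quad(1,2,1,1),\quad(1,1,1,2),\quad(1,1,1,1,1).
\end{gather*}
In the second row $|G|=p^7$ and $L=G_2$. Note also that for $j\ge2$, being $j$-uniform depends only on the line that an element spans in $V$.

\begin{proposition}
If $G$ has type $(1,2)$ or $(1,2,1)$, then $B\cong(\ZZ/p)^r$ with $r$ as in the table.
\end{proposition}

\begin{proof}
Lemma \ref{l:last} gives $B\cap H_4=1$, so $B\cong\nu(\ker\mu)$. The map $\mu$ is bijective on $c\otimes V$. Hence $B=1$ if $|G:G'|=p^2$.

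Otherwise $T=\langle c,w\rangle$ is a plane, and so is $\ker\mu$. Let $e$ be the dimension of the image of $\langle C_G(t)\mid t\in L\setminus G_3\rangle$ in $V$. This subgroup contains $L$, so we must show that $|B|=p^{2-e}$. If $t\in L$ commutes with $v$, then $\nu(t\otimes v)=0$. This provides $e$ independent elements of $\ker\mu$ killed by $\nu$, so $|B|\le p^{2-e}$. We may now assume that $e\le1$.

Define $\theta:V\to V$ by $\mu(w\otimes v)=\mu(c\otimes\theta v)$. At most one line of $V$ is not $3$-uniform. If $\theta$ were a scalar $\lambda$, then Lemma \ref{l:unif} applied to $wc^{-\lambda}$ would give $e=2$. So there is $x\notin L$ which is not an eigenvector of $\theta$. For $A=\langle x,L\rangle$ we get $A'=G_3$ and $Z_A=L$. If $g\notin A$, then $C_A(g)\le L$, and its image in $T$ lies in the kernel of $\mu(\cdot\otimes g)$. This kernel has dimension at most $1$ and depends only on the line of $g$. Hence $\dim E_A/G_3\le e$, and Proposition \ref{p:max} gives $|B|\ge p^{2-e}$.
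\end{proof}

\begin{proposition}
If $G$ has type $(1,2,1,1)$, then $B=1$. If $G$ has type $(1,2,2)$, then $|B|\le p$, with equality if and only if $C_G(t)=G_2$ for all $t\in G_3\setminus G_4$.
\end{proposition}

\begin{proof}
In both cases $\mu$ is injective, so $B\le H_4$. Also $B\cap H_5=1$ by Lemma \ref{l:last}. Thus $B$ is isomorphic to the image in $H_4/H_5$ of the kernel $K$ of $\mathrm{S}^2V\to G_4/G_5$.

In type $(1,2,1,1)$, $K$ is a plane and $p$ lines $\langle v\rangle$ of $V$ are $4$-uniform. For each of them choose $u\ne0$ with $uv\in K$. By Lemma \ref{l:unif}, $uv$ maps to zero in $H_4/H_5$. A non-zero binary quadratic form has at most two linear factors up to scalars. Since $p\ge3$, these products span $K$, and $B=1$.

In type $(1,2,2)$, $K$ is a line $\langle q\rangle$. As $G_5=1$, the condition on centralizers says that $q$ is irreducible. If $q=uv$, then $[c,u]$ commutes with $v$, so $q$ maps to zero and $B=1$. Let $q$ be irreducible, and take any maximal subgroup $A=\langle x,G_2\rangle$. Then $[G_3,x]=G_4$, and $A'=\langle[c,x]\rangle G_4$ has index $p$ in $G_3$. Moreover $C_A(g)=G_4$ for all $g\notin A$. Hence $E_A=A'<G_3\le Z_A$, and $B\ne1$.
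\end{proof}

\begin{proposition}
If $G$ has type $(1,1,1)$, $(1,1,1,1)$ or $(1,1,1,2)$, then $|B|\le p$, with equality if and only if $M'\le G_4$ and $[D,M]\ne M'$.
\end{proposition}

\begin{proof}
Lemma \ref{l:mu} gives $|H_4:H_5|=p$, and hence $|H_5|\le p^2$. Together with Lemma \ref{l:last}, this shows that $|H_4|=|G_4|$ in all three types. So $B\cong\nu(\ker\mu)$, where $\mu$ is now a bilinear form. Choose $x\notin M$ and $y\in M\setminus L$, and put $c=[y,x]$, $e_3=[c,x]$ and $e_4=[e_3,x]$.

Suppose first that $\mu$ has rank $2$, that is, $M'\not\le G_4$. Then $T$ is a plane, so $|G_5|\le p$. We compute in the graded Lie ring of the series $G\ge L\ge G_3\ge G_4\ge\cdots$, which is defined by Lemma \ref{l:mu}(a). Choose $w\in T$ with $[x,w]=0$ and $[y,w]=e_3$. Then $[c,w]=e_4$. Applying $[\cdot,w]$ to $[c,y]=0$, and $[\cdot,x]$ to $[e_3,y]=0$, we obtain
$$[e_4,y]+[c,e_3]=0,\qquad[e_4,y]+[e_3,c]=0.$$
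As $p$ is odd, $[e_4,y]=0$. Thus all $p$ lines of $V$ other than $M/L$ are $3$-uniform. Identify $T$ with $V$ in such a way that $\mu$ is alternating. Then $\ker\mu$ is spanned by the tensors $v\otimes v$ from any three distinct lines, and Lemma \ref{l:unif} gives $B=1$.

Now let $\mu$ have rank $1$. Then $M'\le G_4$, the right kernel of $\mu$ is $M/L$, and its left kernel $T_0=D/G_3$ has codimension $1$ in $T$. If $T_0\ne0$, then $|G_5|\le p$, so at least $p-1\ge2$ lines of $V$ are $3$-uniform. Hence $\nu(T_0\otimes V)=0$ in any case. It follows that $|B|\le p$, and that $B=1$ if
\begin{equation}\tag{$*$}
\text{some element of $L\setminus D$ commutes with some element of $M\setminus L$.}
\end{equation}

Suppose that $[D,M]\ne M'$. Two elements as in $(*)$ would generate $M$ together with $D$, making $M/[D,M]$ abelian. So $(*)$ fails. For $A=\langle x,L\rangle$ we then have $A'=G_3$, $Z_A=L$ and $E_A\le D$. Therefore $B\ne1$.

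It remains to prove $(*)$ when $[D,M]=M'$. This is clear if $M'=1$. If $|M'|=p$, then some $d\in D$ fails to commute with an element $y'\in yD$ or with an element $c'\in cD$, because these two cosets generate $M$. Accordingly $[cd^k,y']=1$ or $[c',yd^k]=1$ for some $k$. This settles type $(1,1,1)$.

In type $(1,1,1,2)$ we have $D=G_3$, so $M'=[G_3,M]\le G_5$ is central. Commutation on $M$ is then bimultiplicative and invariant under $x$. From $[y,c]=[yc,ce_3]$ and $[y,e_3]=[yc,e_3e_4]$ we get $[y,e_3]=[y,e_4]=[c,e_3]^{-1}$. Thus $M'=\langle[c,e_3]\rangle$ has order at most $p$, and we are done.

We are left with type $(1,1,1,1)$ and $[D,M]=M'=G_4$. Then $D\ne G_3$. We may take $x$ to be $3$-uniform, and by Lemma \ref{l:unif} there is $w\in D\setminus G_3$ commuting with $x$. The groups $[G_3,M]$, $[D,G_2]$ and $D'$ all lie in $G_5$, so $g=[y,w]\in G_4\setminus G_5$. Consequently
$$c^w=[yg,x]=c[g,x]\ne c.$$
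Choose $t=cw^k$ with $[t,y]\in G_5$. Since $[t,w]$ generates $G_5$, the commutator $[t,yw^j]=[t,w]^j[t,y]$ is trivial for some $j$. This proves $(*)$.
\end{proof}

The last type consists of the groups of maximal class and order $p^7$. Here the criterion for $B=1$ is contained in \cite{FJ}, but we need the structure of $B$ and its position in $H$. We use three facts due to Blackburn \cite{Bla58}; see also \cite[III.14]{Hup67}. In a group of maximal class and order $p^7$ we have $[M,G_i]\le G_{i+2}$ and $[G_i,G_j]\le G_{i+j+1}$ for $i,j\ge2$. Every $3$-group of maximal class is metabelian. A group of maximal class and order $p^6$, $p\ge5$, has central quotient of exponent $p$. We also use the Lazard correspondence, denoted by $\exp$, for Lie rings of $p$-power order and class less than $p$ \cite{Khu98}.

\begin{proposition}\label{p:maxclass}
If $G$ has type $(1,1,1,1,1)$, then $B\cong(\ZZ/p)^r$ with $r$ as in the table. If $r=2$, then $B$ has a subgroup $B_1$ of order $p$ which lies in $\tilde A'$ for every maximal subgroup $A$ of $G$.
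\end{proposition}

\begin{proof}
We may assume that $M'\ne1$, so $M'=G_j$ with $4\le j\le6$. Commutation with any $g\notin M$ induces isomorphisms $M/G_2\to G_2/G_3\to\cdots\to G_6$. Hence $C_M(g)=G_6$, $E_M=G_j$ and $Z_M=G_{j-1}$. So $|B:B\cap\tilde M'|=p$, and $|B|=p$ if $\B_0(M)=0$.

Note that $G_5\le Z(M)$ and that $G_2$ is maximal in $M$. By Propositions \ref{p:small} and \ref{p:max}, we have $\B_0(M)=0$ unless
$$M'=G_4,\qquad[G_4,M]\ne1,\qquad G''\ne1.$$
Assume these three conditions. Then $p\ge5$. Lemmas \ref{l:mu} and \ref{l:last} give $|H_4:H_5|=p$, $|H_5:H_6|\le p^2$ and $|H_6|=p$. Thus $B_1=B\cap H_4$ has order at most $p$. Since $\ker\mu$ is a line, also $|B:B_1|\le p$.

We next locate the abelian subgroups of $G$. Let $x\notin M$ and $y\in M\setminus G_2$. As $M'=G_4$, we have $[c,y]\notin G_5$. As $G/G_6$ is metabelian, $[c,x,y]\equiv[c,y,x]\not\equiv1\pmod{G_6}$. Moreover $[G_4,y]\ne1$. It follows that $C_M(y)=\langle y\rangle G_5$. So an abelian subgroup not contained in $G_2$ has cyclic image in $\bar G=G/G_5$. An abelian subgroup of $G_2$ is cyclic modulo $G_4$, because $G_4$ is central of index $p^2$ in the nonabelian group $G_2$.

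The group $\bar G$ has exponent $p$ and class $4$. Hence $\bar G=\exp(\mathfrak m)\rtimes\langle\exp\partial\rangle$, where the Lie algebra $\mathfrak m$ over $\FF_p$ has a basis $e_1,\ldots,e_4$ whose only non-zero bracket is $[e_1,e_2]=ae_4$, and $\partial$ is the derivation $e_1\mapsto e_2\mapsto e_3\mapsto e_4\mapsto0$. Extend $\mathfrak m$ to $\mathfrak m^*$ by a central element $z$, putting
$$[e_1,e_2]=ae_4,\qquad[e_2,e_3]=[e_4,e_1]=z,\qquad\partial z=0,$$
with the other brackets of basis vectors zero. Then $\mathfrak m^*$ is a Lie algebra of class $3$, and $\partial$ is a derivation satisfying $[\partial^iu,\partial^kv]=0$ for $i+k\ge4$. So $\exp\partial$ is an automorphism of order $p$, and $X=\exp(\mathfrak m^*)\rtimes\langle\exp\partial\rangle$ is a central extension of $\bar G$ by $\langle z\rangle$. In $X$, the preimages of $\bar G_2$ and $\bar G_4$ commute. By the previous paragraph, Lemma \ref{l:pull} gives a map $\psi:H'\to X'$ with $\psi(H_6)=1$ and $\psi(B)\le\langle z\rangle$.

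Let $y\in M$ and $e\in G_4$ represent $e_1$ and $e_4$. Since $[e,y]\in G_6$, we can write $e\cw y=hb$ with $h\in H_6$ and $b\in B\cap H_5$. Then $\psi(b)=\psi(e\cw y)\ne1$. Hence $B_1=\langle b\rangle\le H_5$ has order $p$ and is a direct factor of $B$.

Every maximal subgroup $A$ of $G$ satisfies $A'\ge G_4$, so
$$\tilde A'\ge[\tilde A'B,H]\ge H_5\ge B_1.$$
Taking $A=M$, we see that $B\ne B_1$. Therefore $B\cong(\ZZ/p)^2$.
\end{proof}

All types have now been treated, and Theorem \ref{t:list} is proved.

\begin{proof}[Proof of Theorem \ref{t:crit}]
If $E_A\ne Z_A$ for some $A$, then $B\ne1$ by Proposition \ref{p:max}. Conversely, let $B\ne1$. If $|G'|\ge p^4$, then $|G:G'|\le p^3$, and the proofs above exhibit a maximal subgroup $A$ with $E_A\ne Z_A$ in each case. If $|G'|\le p^3$, then $|G:Z(G)|=p^4$ by Proposition \ref{p:small}. The same proposition shows that a maximal subgroup $A\ge Z(G)$ has $\B_0(A)=0$, so $Z_A/E_A\cong B\ne1$.

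It remains to construct the example of order $p^8$. Let $p\ge5$, let $\zeta$ be a primitive $p$-th root of unity, and put $\pi=\zeta-1$, $P=\ZZ[\zeta]/(\pi^6)$ and $e_i=\pi^{i-1}$. Both $P/\pi^4P$ and $\pi^3P$ are elementary abelian. So there is an alternating biadditive bracket on $P$, factoring through $P/\pi^4P$, with
\begin{gather*}
[e_1,e_2]=2e_4,\qquad[e_1,e_3]=2e_5-e_6,\\
[e_1,e_4]=[e_2,e_3]=e_6,\qquad[e_2,e_4]=[e_3,e_4]=0.
\end{gather*}
All double brackets of three distinct $e_i$ vanish, so $P$ is a Lie ring, and its class is $3$. Multiplication by $\zeta$ sends $e_i$ to $e_i+e_{i+1}$ and preserves these relations. Hence $G=\exp(P)\rtimes\langle\zeta\rangle$ has maximal class and order $p^7$, with $M=\exp(P)$ and $G_i=\exp(\pi^{i-1}P)$ for $i\ge2$. It satisfies $M'=G_4$, $[G_4,M]\ne1$ and $G''\ne1$.

Take $B_1$ as in Proposition \ref{p:maxclass}. The group $G^*=H/B_1$ has order $p^8$, and $H$ is a CP extension of it. Since $\B_0(H)=0$, the composite of the epimorphisms $H\cw H\to G^*\cw G^*\to H'$ is bijective. So $H$ is a CP cover of $G^*$, and $\B_0(G^*)\cong\ZZ/p$. On the other hand, $B_1$ lies in the derived subgroup of every maximal subgroup of $H$. By Proposition \ref{p:max}, $E_A=Z_A$ for every maximal subgroup $A$ of $G^*$.
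\end{proof}

\end{document}
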